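# The maximin share gap is $(\log n)^{-1+o(1)}$, for chores and for goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $n$ agents with additive preferences can always be given their maximin shares up to a relative error of $O((\log\log n)^2/\log n)$. This holds for indivisible chores and for indivisible goods, and the allocation can be computed in polynomial time. The best previous bounds were $O((\log\log n/\log n)^{1/24})$ for chores and $O(\log\log n/\sqrt{\log n})$ for goods. An error of $\Omega(1/\log n)$ is known to be unavoidable, so our bound determines the worst-case error up to a factor $O((\log\log n)^2)$. We also show that exact maximin share allocations exist whenever the weights are integers and the shares are at most $c\log n/\log\log n$.

## 1. Introduction

A finite set of items is to be divided among $n$ agents. Agent $i$ has a nonnegative additive weight function $w_i$, which measures value for goods and cost for chores. Her *maximin share* (MMS) [2] is

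$$\mu_i=\max_P\min_{B\in P}w_i(B)\quad\text{(goods)},\qquad \mu_i=\min_P\max_{B\in P}w_i(B)\quad\text{(chores)},$$

where $P$ ranges over partitions of the items into $n$ parts. An optimal $P$ is an *MMS partition*.

An allocation $(A_1,\dots,A_n)$ has *error at most* $\varepsilon$ if every agent has $w_i(A_i)\ge(1-\varepsilon)\mu_i$ for goods, or $w_i(A_i)\le(1+\varepsilon)\mu_i$ for chores. The *gap* $\gamma_n$, defined separately for goods and chores, is the supremum over $n$-agent instances of the least attainable error.

### Previous results

Sun, Chen and Doan [1] determined what the standard relaxations of envy-freeness guarantee for the MMS of chores. EF1 gives a factor $(2n-1)/n$ and EFX gives $2n/(n+1)$. Both factors are tight and tend to 2. We study the underlying question: how well can the MMS be approximated by any allocation?

Exact MMS allocations need not exist [3, 4]. The best factors known for all $n$ are $7/9$ for goods [5] and $13/11$ for chores [6]. Feige, Sapir and Tauber [7] asked whether $\gamma_n\to0$. This was recently proved by Feige and Grinberg [8] for goods, and independently by Lin, Liu, Tao, Wu and Zhang [9] for goods and chores. The algorithms of [9] run in polynomial time for each fixed error.

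In the other direction, Ezra and Garbuz [10] proved $\gamma_n=\Omega(1/\log^2 n)$, and Feige and Grinberg improved this as follows.

**Lower bound [11].** *For all large $n$, and for both goods and chores, there is an instance with no exact MMS allocation in which the weights are integers, all shares are at most $96\log_2 n$, there are two distinct weight functions, and each has an MMS partition with four items per part. In particular, $\gamma_n\ge 1/(96\log_2 n)$.*

The optimal dependence on $n$ is identified in [11] as the remaining question. The table gives the previous upper bounds as reported there. That paper also announces stronger bounds in a revision of [8], without stating them.

| | Lower bound [11] | Previous upper bound | This paper |
|---|---|---|---|
| Chores | $\Omega(1/\log n)$ | $O((\log\log n/\log n)^{1/24})$ [9] | $O((\log\log n)^2/\log n)$ |
| Goods | $\Omega(1/\log n)$ | $O(\log\log n/\sqrt{\log n})$ [8] | $O((\log\log n)^2/\log n)$ |

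### New results

**Theorem 1.** *For all large $n$, every instance with $n$ agents and any number of goods, or any number of chores, has an allocation with error*
$$O\!\left(\frac{(\log\log n)^2}{\log n}\right).$$
*For rational weights, it can be found in deterministic polynomial time. Hence $\gamma_n=(\log n)^{-1+o(1)}$ for both goods and chores.*

Thus $\exp(O(\varepsilon^{-1}\log^2\varepsilon^{-1}))$ agents suffice for error $\varepsilon$, while $\exp(\Omega(\varepsilon^{-1}))$ are necessary.

**Theorem 2.** *There is a constant $c>0$ such that, for all large $n$, an exact MMS allocation of goods or chores exists whenever all weights are integers and all shares are at most $c\log n/\log\log n$.*

By the lower bound, this threshold is optimal up to a factor $O(\log\log n)$. On a class containing the instances of [11], we obtain the exact order.

**Theorem 3.** *Fix $\Delta\ge4$. Consider goods or chores instances in which every agent has an MMS partition with at most $\Delta$ items per part. Their worst-case error is $O(\log\log n/\log n)$. If there are also at most $n^{1/3}$ distinct weight functions, it is $\Theta(1/\log n)$.*

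### Method and credit

When all agents rank the items in the same order, almost all of them can be satisfied by imitating parts of their own MMS partitions. The difficulty lies with the last few agents, because the leftover items need not split into acceptable bundles.

We first set aside a large *panel* of agents who can jointly stand in for one fictitious agent (Lemma 8). After serving almost everybody else, we take back a few bundles, chosen so that the leftover items can be regrouped into bundles the fictitious agent accepts (Lemma 9). With $K$ distinct item values, both steps cost a factor $\exp(O(K\log\log n))$ in the number of agents. Error $\varepsilon$ requires only $K=O(\varepsilon^{-1}\log\varepsilon^{-1})$.

Guarantees for all but $o(n)$ agents were obtained in [12] for goods and [13] for chores. Shifting items along a common order goes back to bin packing [17]. Reserving a flexible structure for leftovers is the absorption method [18]. Our use of the Steinitz lemma follows its use in integer programming [16].

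## 2. Tools

Write $[t]=\{1,\dots,t\}$.

**Sorting [14].** We may sort each agent's weights separately, so that all agents rank the items in the same order. To convert an allocation back, go through the sorted positions from best to worst and let each owner take her best remaining item. The owner of the $j$-th best position gets an item at least as good as her $j$-th best. Every agent therefore keeps the same number of items and is no worse off.

**Lemma 4 (splitting).** *Consider items with weights in $[0,x]$.*

*(a) If their total weight is $t_1+\dots+t_h$, with all $t_j\ge0$, they can be split into $h$ groups such that the weight of group $j$ is within $x$ of $t_j$.*

*(b) If they are dealt cyclically into piles, heaviest first, then the last pile is lightest and any two piles differ by at most $x$.*

*Proof.* (a) Line up the items. For $j<h$, cut after the shortest prefix of weight at least $t_1+\dots+t_j$. Each cut overshoots by an amount in $[0,x]$.

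(b) The pile weights are nonincreasing, and the first pile without its first item weighs no more than the last pile. ∎

**Lemma 5 (even selection).** *Let $m\le\Delta n$ and $E=2\Delta\lceil\sqrt n\rceil$.*

*(a) Let $\mathcal F_1,\dots,\mathcal F_h$ be nonempty families of subsets of $[m]$ of size at most $\Delta$, with some members of each family labelled bad. Suppose that, when $B_j$ is drawn uniformly from $\mathcal F_j$ for each $j$, every item is drawn at most once in expectation. Then one can choose $B_j\in\mathcal F_j$ so that $\sum_j|B_j\cap[t]|$ is within $E$ of its expectation for every $t$, and the number of bad choices is at most its expectation.*

*(b) Let $Q$ partition $[\Delta n]$ into $n$ sets of size $\Delta$, and let $s\in[n]$. Some $s$ members of $Q$ have a union $Z$ with $\bigl||Z\cap[t]|-st/n\bigr|\le E$ for every $t$.*

*Proof.* Put $g=\lceil\sqrt n\rceil$, and take $m=\Delta n$ in (b). The *checkpoints* are $m$ and the positive multiples of $g\Delta$ below $m$. There are at most $g$ of them.

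(a) Take variables $x_{j,B}\ge0$ with $\sum_Bx_{j,B}=1$ for each $j$. Require $\sum_{j,B}x_{j,B}|B\cap[t]|$ to equal the expected count at each checkpoint $t$. The uniform distributions are feasible. Choose a vertex minimizing the total mass on bad sets. It has at most $h+g$ positive coordinates, so at most $g$ indices $j$ have more than one. For each $j$, choose a set with positive coordinate, avoiding bad sets if possible. This does not increase the bad mass.

(b) Take variables $x_B\in[0,1]$ with $\sum_Bx_B|B\cap[t]|=st/n$ at each checkpoint. The point $x_B=s/n$ is feasible, and the equation at $m$ says $\sum_Bx_B=s$. A vertex has at most $g$ fractional coordinates. Round them to 0 or 1, preserving their sum.

In both cases the error at a checkpoint is at most $g\Delta$. The actual and desired counts are nondecreasing in $t$, and the desired count grows by at most $g\Delta$ between checkpoints. So the error is at most $2g\Delta$ everywhere. ∎

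We use the **Steinitz lemma** in the form of [15]: for any norm on $\mathbb R^d$, vectors of norm at most $R$ that sum to zero can be ordered so that every partial sum has norm at most $dR$. For rational vectors, the proof finds the order in polynomial time.

Suppose the items are divided into at most $d$ *cells*. The *profile* of a set is the vector in $\mathbb Z^d$ counting its items in each cell.

**Lemma 6 (exchange).** *Let $\mathcal A$ and $\mathcal B$ be two partitions of the same set of items into sets of size $\Delta$. Suppose at most $F$ members of $\mathcal A$ are marked. Then there are subfamilies $\mathcal A'\subseteq\mathcal A$ and $\mathcal B'\subseteq\mathcal B$ of equal size, at most $F(17\Delta)^d$, such that $\mathcal A'$ contains all marked members and the two unions have the same profile.*

*Proof.* Pair the members of $\mathcal A$ and $\mathcal B$ arbitrarily. The profile differences of the pairs have $\ell_1$-norm at most $2\Delta$ and sum to zero. The number of integer vectors of $\ell_1$-norm at most $2d\Delta$ is at most
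$$2^d\binom{2d\Delta+d}{d}\le\bigl(2\mathrm e(2\Delta+1)\bigr)^d\le(17\Delta)^d.$$

Take any zero-sum family of $h>(17\Delta)^d$ differences, in Steinitz order. Two of its partial sums of lengths $0,\dots,h-1$ coincide, so it splits into two nonempty zero-sum families. Repeating this, we partition the pairs into zero-sum blocks of size at most $(17\Delta)^d$. Take the blocks containing a marked member. ∎

## 3. Balanced instances

A *balanced instance* has $n\ge3$ agents and $m=\Delta n$ items. A *bundle* is a set of exactly $\Delta$ items. Each agent $i$ has:

- an additive utility given by $u_i:[m]\to[0,1]$;
- a target $\tau_i$ with $u_i([m])\ge n\tau_i$;
- a partition $P_i$ of the items into $n$ bundles.

She *accepts* a bundle $B$ if $u_i(B)\ge\tau_i$. Let $b$ be the average, over all agents $i$, of the number of bundles in $P_i$ that $i$ does not accept.

**Theorem 7.** *Suppose $n_0$ of the agents have a common target $\tau$, accept all bundles of their own partitions, and have all item utilities in a common set $V$ of at most $K$ numbers. If $0<\eta\le1$ and*
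$$\eta\,n_0\ \ge\ (10\Delta)^{4K}\,(5K^2\Delta\ln m)^K\,(b+\sqrt n),$$
*then there is an allocation giving each agent $i$ a bundle of utility at least $\tau_i-\eta$.*

By sorting, assume throughout this section that every $u_i$ is **nondecreasing**.

**Definition.** A *$K$-panel* consists of:

- a nonempty set $S$ of agents;
- a division of $[m]$ into at most $2K$ intervals, called cells, of which at most $K$ are *contested*, with union $C$ satisfying $|C|\le n/(2K)$;
- a partition $Q$ of $[m]$ into bundles.

Call a bundle *standard* if it has the same profile as a member of $Q$. We require that every standard bundle is accepted by at least $|S|/K$ agents of $S$, and that every standard bundle disjoint from $C$ is accepted by all agents of $S$.

Theorem 7 follows immediately from the next two lemmas.

### 3.1 Finding a panel

**Lemma 8.** *Given $n_0$ agents as in Theorem 7, there is a $K$-panel with $|S|\ge n_0/(5K^2\Delta\ln m)^K$.*

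*Proof.* Put $\delta=1/(2KΔ)$, and start with $S$ equal to the set of these $n_0$ agents. A value $v\in V$ is *frequent at item $e$* if at least $|S|/K$ agents of the current set $S$ have $u_i(e)=v$. Some value is frequent at every item.

**Step 1: choosing $S$.** While some unprocessed value $v$ is frequent at some item $a_v$, process $v$ as follows.

1. Keep only the agents with $u_i(a_v)=v$.
2. For each of them, let $x_i(v)$ be her first item of utility $v$, and put $\lambda_i(v)=a_v-x_i(v)+1$.
3. Group these agents by $\lfloor\log_{1+\delta}\lambda_i(v)\rfloor$ and keep a largest group.

There are at most $1+(2/\delta)\ln m\le5K\Delta\ln m$ groups, and at most $K$ rounds. This gives the bound on $|S|$.

From now on, $S$ is the final set. Every value that is frequent somewhere has been processed. For every processed $v$ and all $i,j\in S$,
$$u_i(a_v)=v,\qquad \lambda_i(v)\le(1+\delta)\lambda_j(v).\tag{1}$$

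**Step 2: the fictitious agent.** Let $f(e)$ be the largest value that is frequent at some item $e'\le e$. Then $f$ is nondecreasing and takes only processed values. By (1) and monotonicity, $f(a_v)=v$. So $I_v=f^{-1}(v)$ is an interval containing $a_v$, and $v$ is frequent at its first item $\ell_v$. Hence:

**(i)** For every item $e$, at least $|S|/K$ agents of $S$ have $u_i(e)\ge f(e)$.

Let $x_v=\max_{i\in S}x_i(v)$. All agents of $S$ have $u_i(x_v)=v$, so $\ell_v\le x_v\le a_v$. Put $C_v=\{\ell_v,\dots,x_v-1\}$ and $C=\bigcup_vC_v$. Then:

**(ii)** For $e\notin C$, every agent of $S$ has $u_i(e)\ge f(e)$.

Some agent of $S$ has $x_i(v)\le\ell_v$. By (1),
$$a_v-\ell_v+1\le(1+\delta)(a_v-x_v+1).$$
Therefore $|C_v|=x_v-\ell_v\le\delta|I_v|$, and $|C|\le\delta m=n/(2K)$.

**Step 3: some $r\in S$ has $u_r\le f$ everywhere.** For each $v\in V$ with $v>f(1)$, let $z_v$ be the last item with $f(z_v)<v$. The value $v$ is not frequent at $z_v$, so fewer than $|S|/K$ agents of $S$ have $u_i(z_v)=v$. There are at most $K$ such values. Hence some $r\in S$ has $u_r(z_v)\ne v$ for all of them.

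Suppose $u_r(e)>f(e)$ for some item $e$. Take the last such item and put $v=u_r(e)$. Either $e=m$, or $f(e+1)\ge u_r(e+1)\ge v$. In both cases $e=z_v$, contradicting the choice of $r$.

It follows that $f(B)\ge\tau$ for every $B\in P_r$.

**Step 4: separating the contested items.** Join each item of $C_v$ to the bundles of $P_r$ that meet $I_v$. Let $X\subseteq C$, and let $J$ be the set of values $v$ for which $X$ meets $C_v$. The number of neighbours of $X$ is at least
$$\sum_{v\in J}|I_v|/\Delta\ \ge\ \sum_{v\in J}|C_v|\ \ge\ |X|.$$
By Hall's theorem, the items of $C$ can be matched to distinct bundles. Permute the items within each $I_v$ so that every item of $C$ lands in its matched bundle. In the resulting partition $Q$, each bundle has $f$-value at least $\tau$ and contains at most one item of $C$.

Take the sets $C_v$ as the contested cells and the sets $I_v\setminus C_v$ as the other cells. Every standard bundle then also has $f$-value at least $\tau$ and at most one item of $C$. Properties (i) and (ii) give the two acceptance requirements. ∎

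### 3.2 Absorbing the leftovers

**Lemma 9.** *Suppose a balanced instance has a $K$-panel, $0<\eta\le1$, and*
$$\eta|S|\ge(10\Delta)^{4K}(b+\sqrt n).$$
*Then there is an allocation giving each agent $i$ a bundle of utility at least $\tau_i-\eta$.*

*Proof.* Put
$$s=|S|,\quad \theta=s/n,\quad E=2\Delta\lceil\sqrt n\rceil,\quad F=b+2E,\quad G=(17\Delta)^{2K}.$$
We have $F\le8\Delta(b+\sqrt n)$ and $32K\Delta^2G\le(10\Delta)^{4K}$. The hypothesis therefore gives
$$\eta s\ge4K\Delta FG.\tag{2}$$

By Lemma 5(b), reserve $s$ bundles of $Q$ whose union $Z$ satisfies
$$\bigl||Z\cap[t]|-\theta t\bigr|\le E\quad\text{for all }t.\tag{3}$$
Let $Y=[m]\setminus Z$. List its items as $y_1<\dots<y_L$, where $L=\Delta(n-s)$.

**Step 1: serve almost everybody outside $S$.** By Lemma 5(a), choose $B_i\in P_i$ for each $i\notin S$ so that at most $b$ choices are unacceptable to their owners, and $\sum_i|B_i\cap[t]|$ is within $E$ of $(1-\theta)t$ for all $t$. List the chosen items with multiplicity as $x_1\le\dots\le x_L$, remembering their owners.

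The prefix counts of the two lists differ by at most $2E$. Hence $x_k\le y_{k+2E}$ whenever $k+2E\le L$. Give $y_{k+2E}$ to the owner of $x_k$, reading indices modulo $L$.

This partitions $Y$ into bundles, one for each agent outside $S$. An agent accepts her new bundle unless her choice was unacceptable or she owns one of the last $2E$ entries. So at most $F$ agents are dissatisfied.

**Step 2: take back a few bundles.** Apply Lemma 6 to this partition of $Y$ and the partition of $Y$ by the unreserved bundles of $Q$. We obtain a set $D$ of at most $FG$ agents outside $S$, including all dissatisfied ones. The union of their bundles has the same profile as a union of $|D|$ bundles of $Q$. Take these items back and regroup them into $|D|$ standard bundles.

Agents outside $S\cup D$ keep their bundles. It remains to distribute $s+|D|$ standard bundles among $S\cup D$.

**Step 3: serve $D$ from the reserve.** Fix $i\in D$. The function $u_i$ is a nonnegative combination of indicators of suffixes of $[m]$, with coefficients summing to at most 1. Since $|Z|=\theta m$, the error bound in (3) also holds for suffixes. Thus
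$$u_i(Z)\ge\theta u_i([m])-E\ge s\tau_i-E.$$

Let $a$ be the number of reserved bundles worth at least $\tau_i-\eta$ to agent $i$. If $\tau_i\le\eta$, then $a=s$. Otherwise $u_i(Z)\le a\Delta+s(\tau_i-\eta)$, so $a\ge(\eta s-E)/\Delta$. In both cases (2) gives $a\ge FG\ge|D|$. The agents of $D$ can therefore choose distinct reserved bundles greedily.

**Step 4: serve $S$.** Exactly $s$ standard bundles remain. Since $C$ is a union of at most $K$ intervals, (3) and (2) show that the number meeting $C$ is at most
$$|Z\cap C|+|D|\ \le\ \theta|C|+2KE+FG\ \le\ \frac{s}{2K}+2FG\ \le\ \frac sK.$$
Each is accepted by at least $s/K$ agents of $S$, so they can be assigned greedily. Every other remaining bundle is accepted by all of $S$, and we assign these arbitrarily. ∎

## 4. Proof of Theorem 1

Throughout this section, $n$ is sufficiently large. Put
$$q=\left\lfloor\frac{c\ln n}{(\ln\ln n)^2}\right\rfloor,\qquad\Delta=q^4,$$
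$$V=\{0\}\cup\{(1+1/q)^{-j}:0\le j\le\lceil10q\ln q\rceil\},\qquad K=|V|.$$
Since $K=O(q\ln q)$, we can choose the absolute constant $c>0$ so small that
$$(10\Delta)^{4K}(5K^2\Delta\ln(\Delta n))^K=\exp\bigl(O(q(\ln\ln n)^2)\bigr)\le n^{0.01}.$$
Consequently, for balanced instances with these parameters and at most $n$ agents,
$$\text{Theorem 7 applies with }\eta=1/q\text{ whenever }n_0\ge n^{0.99}\text{ and }b\le2n^{0.95}.\tag{4}$$
We will obtain error $O(1/q)$.

For weights in $[0,1]$, let $\bar w$ be $w$ with each item rounded down to $V$. The least positive element of $V$ is at most $q^{-5}$. So every set $B$ of at most $\Delta$ items satisfies
$$\bar w(B)\le w(B)\le(1+1/q)\bar w(B)+1/q.\tag{5}$$

### 4.1 Normalization

Fix an MMS partition for each agent, adding zero items so that there are at least $qn$ items.

- For chores, divide the agent's costs by the cost of her heaviest part, unless all her costs are zero. Each part now weighs at most 1.
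- For goods, divide each item's value by the value of its part. Each part now weighs exactly 1, and a set of new weight $\alpha$ has original value at least $\alpha\mu_i$. An agent with $\mu_i=0$ is always satisfied, so give her any weight function with such a partition.

Sort so that all weights are **nonincreasing**. Each agent's total weight is at most $n$, so every item after position $qn$ weighs at most $1/q$. Deal these later items cyclically into $qn$ packets. By Lemma 4(b), each packet weighs at most $2/q$ for every agent.

For each agent, remove the later items from her parts and replace them by packets using Lemma 4(a). Each part changes in weight by at most $2/q$. Treat the packets as single items, then normalize and sort again.

At a cost of $O(1/q)$ in the error, we may thus assume that there are exactly $2qn$ items, with nonincreasing weights. Each agent has an $n$-partition whose parts weigh at most 1 for chores, or exactly 1 for goods.

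### 4.2 Chores

Each part contains at most $q^2$ items of cost at least $q^{-2}$. Redistribute the agent's other items so that each part gets at most $2q$ of them. Each part now has at most $q^2+2q\le\Delta$ items and costs at most $1+2/q$. Add zero items to make every part a bundle of size $\Delta$.

Apply (4) with $u_i(e)=1-\bar w_i(e)$, the common target $\Delta-1-2/q$, $n_0=n$ and $b=0$. The resulting allocation has $\bar w_i(A_i)\le1+3/q$. By (5), $w_i(A_i)\le1+O(1/q)$.

### 4.3 Goods

Goods need more work, because a part may depend on a very large number of tiny items. Unused goods can be handed out arbitrarily at the end.

Call a set *sufficient* for an agent if it has at most $\Delta$ items and weighs at least $1-4/q$ for her.

**Lemma 10.** *Consider $n'$ agents, with $n/2\le n'\le n$, and at most $2qn$ goods with weights in $[0,1]$. Suppose that:*

1. *every agent has total weight at least $(1-4/q)n'$;*
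2. *agent $i$ has $n'-b_i$ disjoint sufficient sets, where $b_i\ge0$ and $\sum_ib_i\le n^{1.95}$;*
3. *$b_i=0$ for at least $n^{0.99}$ agents.*

*Then some allocation gives every agent weight at least $1-7/q$.*

*Proof.* Pad with zero items to $\Delta n'$ items. Extend each agent's sufficient sets to a partition into $n'$ bundles. Put $u_i=\bar w_i$ and $\tau_i=1-6/q$. By (5), each bundle containing a sufficient set is accepted. Summing (5) over a partition gives total utility at least $n'\tau_i$. Finally, $b\le n^{1.95}/n'\le2n^{0.95}$, so (4) applies. ∎

Call an item *large* for agent $i$ if it weighs at least $1/q$, and *small* otherwise. Her large items are the first $T_i$ items. Let $\sigma_i\le n$ be the total weight of her small items.

#### Case 1: $\sum_i\sigma_i\ge n^{1.9}$

Here the small items provide enough extra sets for a direct argument, in the spirit of the ordinal MMS guarantee of [12].

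Fix agent $i$, and let $t_j$ be the weight of the small items in her $j$-th part. Redistribute her small items by Lemma 4(a), with target $(1-1/q)t_j$ for part $j$, target 1 for each of $\lfloor\sigma_i/q\rfloor$ new sets, and one group for the remainder. She obtains $n+\lfloor\sigma_i/q\rfloor$ disjoint sets of weight at least $1-2/q$.

Put $\Delta'=\lceil n^{0.2}\rceil$ and $H=2\Delta'\lceil\sqrt n\rceil=O(n^{0.7})$. Discard the sets with more than $\Delta'$ items, of which there are at most $2qn^{0.8}$. Also discard the at most $H$ sets meeting $[H]$. The number $n_i$ of remaining sets satisfies
$$n_i\ge\nu+\sigma_i/q,\qquad\text{where }\nu=n-3qn^{0.8}.$$
Using $1/(1+z)\le1-z/2$ for $0\le z\le1$, we get
$$\sum_i\frac1{n_i}\le\frac n\nu-\frac{\sum_i\sigma_i}{2q\nu^2}\le1+O(qn^{-0.2})-\frac{n^{-0.1}}{2q}<1.$$

If each agent draws one remaining set uniformly, every item is thus drawn at most once in expectation, and the items of $[H]$ are never drawn. Apply Lemma 5(a) with $\Delta'$, for which the error bound is $H$. It gives one set per agent such that, for every $t$, at most $t$ chosen items lie in $[t]$, counted with multiplicity.

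List the chosen items as $x_1\le x_2\le\cdots$. Then $k\le x_k$ for all $k$. Give item $k$ to the owner of $x_k$. Every agent receives weight at least $1-2/q$.

#### Case 2: $\sum_i\sigma_i<n^{1.9}$

Call a part of an agent's partition *sandy* if its small items weigh more than $1/q$. Agent $i$ has at most $q\sigma_i$ sandy parts. In every other part, the large items form a sufficient set.

At least $n/2$ agents have $\sigma_i\le2n^{0.9}$. Group them by the least power of two that is at least $\max(1,q\sigma_i)$. A largest group $N_1$ has $\Omega(n/\log n)$ agents. Its power of two $k$ satisfies $k\le4qn^{0.9}$, and for every $i\in N_1$,
$$q\sigma_i\le k,\qquad\text{and either }k=1\text{ or }k\le2q\sigma_i.\tag{6}$$
Let $T$ be a median of the numbers $T_i$, $i\in N_1$.

**Case 2a: at least $k$ of the $n$ agents have $T_i\ge T+qk$.**

Give $k$ such agents $q$ items each from $\{T+1,\dots,T+qk\}$. Each receives weight at least 1. Remove these agents and items, leaving $n'=n-k$ agents.

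Every remaining agent has total weight at least $n-qk$, and we can take $b_i\le q\sigma_i+qk$. This gives conditions 1 and 2 of Lemma 10.

An agent of $N_1$ with $T_i\le T$ has lost no large item. By (6), she has at least $n-k$ non-sandy parts, so we can take $b_i=0$. There are at least $|N_1|/2\ge n^{0.99}$ such agents, and Lemma 10 applies.

**Case 2b: fewer than $k$ agents have $T_i\ge T+qk$.**

Let $R$ be the set of items after position $T+qk$. Call an agent *rich* if $w_i(R)\ge n/q$. A rich agent has $T_i\ge T+qk$ or $\sigma_i\ge n/q$. Hence there are at most $k+qn^{0.9}\le5qn^{0.9}$ rich agents.

Let $R'$ consist of the $q$-th, $2q$-th, … items of $R$. By Lemma 4(b),
$$w_i(R)/q-1\le w_i(R')\le w_i(R)/q.$$
Deal $R'$ cyclically to the rich agents, or set it aside if there are none. Each rich agent receives weight at least
$$\frac{n/q^2-1}{5qn^{0.9}}-1\ge1.$$
Remove the rich agents. Deal $R\setminus R'$ cyclically into $k$ packets, and treat each nonempty packet as one item, with weights capped at 1.

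We check the conditions of Lemma 10. Every remaining agent has weight at least $n-n/q$ outside $R$, which gives condition 1. If $T_i<T+qk$, her large items are intact, so we can take $b_i\le q\sigma_i$. There are fewer than $k$ other agents. Thus $\sum_ib_i\le qn^{1.9}+kn\le n^{1.95}$, which is condition 2.

For condition 3, consider the agents $i\in N_1$ with $T\le T_i<T+qk$. There are at least $|N_1|/2-k\ge n^{0.99}$ of them. None is rich, since $w_i(R)\le\sigma_i\le2n^{0.9}$. We show that each has $n$ disjoint sufficient sets.

If $k=1$, then $\sigma_i\le1/q$ and she has no sandy part. So assume $k\le2q\sigma_i$. Her remaining small items now form at most $qk$ single items and $k$ packets. Each of these objects weighs at most $\sigma_i/k+1/q\le2/q$, and together they weigh at least $(1-1/q)\sigma_i$. Ignore those of weight below $q^{-4}$. Their total weight is at most
$$(q+1)kq^{-4}\le\sigma_i/q.$$

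The objects left have total weight $\lambda\sigma_i$, with $\lambda\ge1-2/q$. Let $t_j\le1$ be the original weight of the small items in her $j$-th part. Distribute these objects among her parts by Lemma 4(a), with targets $\lambda t_j$. Each part now weighs at least $1-4/q$ and consists of objects of weight at least $q^{-4}$. If it has more than $\Delta=q^4$ objects, any $\Delta$ of them form a sufficient set.

So Lemma 10 applies. This completes the existence proof.

### 4.4 Running time

Given the agents' initial partitions, the construction uses polynomially many sortings, matchings, Steinitz orderings and explicit linear programs. It never uses the optimality of those partitions. It therefore suffices to find, for each agent, a partition whose worst part is within a factor $1\pm O(1/q)$ of her share $\mu$.

We use dual approximation [19] and the following theorem of Eisenbrand and Weismantel [16]: an integer program $Ax=y$, $x\ge0$, with $d$ rows and integer entries of absolute value at most $a$, can be solved in time $(da)^{O(d)}$ times a polynomial in $\|y\|_\infty$ and the input size.

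Scale the agent's weights to integers. To test an integer guess $z\ge1$, divide the weights by $z$. For goods, cap them at 1. For chores, reject the guess if a weight exceeds 1. Round weights of at least $1/q$ down to powers of $1+1/q$. Replace the other items, of total weight $\sigma$, by $\lfloor q\sigma\rfloor$ tokens of weight $1/q$. Ask for $n$ disjoint sets of at most $4q$ objects each, such that:

- for goods, each set weighs at least $1-2/q$;
- for chores, the sets cover all objects and each weighs at most $1+1/q$.

The test succeeds if $\mu\ge z$ for goods, or $\mu\le z$ for chores. Indeed, a part with small-item weight $t$ can take $\lfloor qt\rfloor$ tokens in the first case, and at most $\lceil qt\rceil$ in the second. The size bound can be met because each object weighs at least $1/(2q)$. Conversely, Lemma 4(a) turns a successful test into a partition with all parts at least $(1-O(1/q))z$ for goods, or at most $(1+O(1/q))z$ for chores.

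The test is an integer program with one variable per admissible multiset of rounded weights, plus slack variables for goods. It has $O(q\ln q)$ rows, entries at most $4q$, and right-hand sides bounded by the larger of $n$ and the number of items. Since $q^{O(q\ln q)}=n^{O(1)}$, it is solvable in polynomial time.

Binary search finds a successful guess adjacent to a failed one, and the failure bounds $\mu$ in the required direction. Here $z=0$ counts as a success for goods and a failure for chores, and zero shares are trivial. This proves Theorem 1. ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Let $W=\lfloor c\log n/\log\log n\rfloor$. Sort the items and keep the $Wn$ heaviest, adding zero items if necessary.

For goods, each part of an MMS partition contains a set of at most $W$ items of total value at least $\mu_i$. These sets use at most $Wn$ items, so they can be replaced by disjoint sets of kept items with no loss. Extend them to bundles of size $W$, and put
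$$u_i(e)=\min(w_i(e)/W,1),\qquad \tau_i=\mu_i/W.$$

For chores, each part contains at most $W$ items of positive cost. All such items are kept, and the others cost nothing to anyone. Fill the parts to size $W$ with kept items of zero cost, and put
$$u_i(e)=1-w_i(e)/W,\qquad \tau_i=W-\mu_i/W.$$

In both cases we have a balanced instance with $\Delta=W$, $K=W+1$ and $b=0$. At least $n/(W+1)$ agents share a target. With $\eta=1/(2W)$, the hypothesis of Theorem 7 takes the form $\sqrt n\ge\exp(O(W\log\log n))$, which holds for small enough $c$. Every agent then misses her share by at most $1/2$. By integrality, she meets it. ∎

**Proof of Theorem 3.** Add zero items so that each agent has an MMS partition into bundles of size exactly $\Delta$. Let $q$ be a positive integer.

- For goods, round $\min(w_i(e)/\mu_i,1)$ down to a multiple of $1/q$ to obtain $u_i(e)$, and use the target $1-\Delta/q$.
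- For chores, round $1-w_i(e)/\mu_i$ down in the same way, and use the target $\Delta-1-\Delta/q$.

If $\mu_i=0$, put $u_i\equiv1$. We obtain a balanced instance with $K=q+1$ and $b=0$. Meeting the targets up to $\eta=1/q$ gives error at most $(\Delta+1)/q$.

Theorem 7 applies with $q=\lfloor c_\Delta\log n/\log\log n\rfloor$ for a small constant $c_\Delta>0$. This proves the first claim.

If there are at most $n^{1/3}$ weight functions, some set $S$ of at least $n^{2/3}$ agents shares one. After sorting, these agents form a $K$-panel: take their level sets as cells, no contested cells, and their common partition as $Q$. Lemma 9 requires
$$n^{2/3}/q\ge(10\Delta)^{4(q+1)}\sqrt n,$$
which holds for $q=\lfloor c'_\Delta\log n\rfloor$ with a small constant $c'_\Delta>0$. The error is then $O(1/\log n)$. The instances of [11] belong to this class and give the matching lower bound. ∎

## 6. What remains open

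For unrestricted instances, a factor $(\log\log n)^2$ separates Theorem 1 from the lower bound. One factor of $\log\log n$ comes from the number of rounded values. The other comes from the polylogarithmic cost per value in Lemmas 6 and 8. We do not know whether $\gamma_n=\Theta(1/\log n)$ in general. Our bounds are asymptotic and do not improve the known factors for small $n$.

## References

1. A. Sun, B. Chen, X. V. Doan. Fairness criteria for allocating indivisible chores: connections and efficiencies. arXiv, 2021.
2. E. Budish. The combinatorial assignment problem: approximate competitive equilibrium from equal incomes. *Journal of Political Economy*, 2011.
3. D. Kurokawa, A. D. Procaccia, J. Wang. Fair enough: guaranteeing approximate maximin shares. *Journal of the ACM*, 2018.
4. H. Aziz, G. Rauchecker, G. Schryen, T. Walsh. Algorithms for max-min share fair allocation of indivisible chores. *AAAI*, 2017.
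5. X. Huang, S. Zhou. An FPTAS for 7/9-approximation to maximin share allocations. arXiv:2511.13056.
6. X. Huang, E. Segal-Halevi. A reduction from chores allocation to job scheduling. *EC*, 2023.
7. U. Feige, A. Sapir, L. Tauber. A tight negative example for MMS fair allocations. *WINE*, 2021.
8. U. Feige, V. Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051.
9. Z. Lin, S. Liu, B. Tao, X. Wu, Y. Zhang. $(1-\varepsilon)$-MMS allocations. arXiv:2611.33052.
10. T. Ezra, T. Garbuz. Improved impossibility bounds for maximin share allocations. arXiv:2609.15085.
11. U. Feige, V. Grinberg. Asymptotic inapproximability bounds for MMS allocations. arXiv:2612.06238.
12. T. Ezra, T. Garbuz. Preprint, arXiv:2609.33234. Cited as described in [13].
13. Z. Lin, X. Wu, S. Zhou. Best-of-many-worlds MMS allocation for chores with sublinear disposals. arXiv:2611.04884.
14. S. Bouveret, M. Lemaître. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. *Autonomous Agents and Multi-Agent Systems*, 2016.
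15. V. S. Grinberg, S. V. Sevast'yanov. Value of the Steinitz constant. *Functional Analysis and Its Applications*, 1980.
16. F. Eisenbrand, R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Transactions on Algorithms*, 2020.
17. W. Fernandez de la Vega, G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica*, 1981.
18. V. Rödl, A. Ruciński, E. Szemerédi. A Dirac-type theorem for 3-uniform hypergraphs. *Combinatorics, Probability and Computing*, 2006.
19. D. S. Hochbaum, D. B. Shmoys. Using dual approximation algorithms for scheduling problems: theoretical and practical results. *Journal of the ACM*, 1987.
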